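\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\SL}{\mathrm{SL}(n)}
\newcommand{\lt}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{\bf Variational integrals and valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lower semicontinuous, translation invariant valuations on the Sobolev space $W^{1,p}(\R^n)$ are shown to be, up to constants, the integrals $\int F(f,\nabla f)$. The Lagrangians $F$ that occur are determined exactly, for every $n$ and every $p<\infty$. Consequences include a Hadwiger theorem for Sobolev functions and characterizations of the Laplace transform and of the Fisher information tensors.
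\end{abstract}

\section{Introduction}

Let $n\ge1$, $1\le p<\infty$ and $W=W^{1,p}(\R^n)$. By a \emph{Lagrangian} we mean a Borel function $F:\R\times\R^n\to\R$. Its \emph{variational integral} is
\[I_F(f)=\int_{\R^n}F(f(y),\nabla f(y))\,dy,\qquad f\in W.\]
Such integrals have been the subject of the calculus of variations since Euler and Lagrange. Marcus and Mizel \cite{MM76} asked for an intrinsic description of them, and treated the case of one variable and continuous $F$. The later representation theorems of Buttazzo and Dal Maso \cite{BD} and of Alberti \cite{Al93} start from functionals that are already localized, that is, depend on a set as well as on a function.

A finite variational integral is a \emph{valuation}: it satisfies
\[z(f\vee g)+z(f\wedge g)=z(f)+z(g),\]
where $\vee$ and $\wedge$ are the pointwise maximum and minimum. On convex bodies, the model results are Hadwiger's classification of continuous, rigid motion invariant valuations \cite{Had} and the Ludwig--Reitzner classification of semicontinuous, equi-affine invariant ones \cite{LR}. On $L^p$ spaces, Tsang \cite{Ts} showed that the continuous, translation invariant valuations are given by integrals $\int h\circ f$. Li and Ma \cite{LM} characterized the maps $f\mapsto\lt(h\circ f)$ on compactly supported integrable functions, where
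\[\lt f(x)=\int_{\R^n}f(y)e^{-x\cdot y}\,dy\]
is the Laplace transform. See \cite{Li} for log-concave functions.

Much less is known once gradients can appear. Ludwig \cite{Lu11,Lu12} characterized the Fisher information matrix and the Lutwak--Yang--Zhang body. Ma \cite{Ma} treated real valued valuations on Sobolev spaces, and Gao and Ma \cite{GM} recently treated tensor valued ones. All these results assume compatibility with $\SL$. Without that group, Colesanti, Pagnini, Tradacete and Villanueva \cite{CPTV} represented the continuous, rotation invariant valuations on Lipschitz functions on the circle as integrals, on the dense subspace of piecewise linear functions.

The main result of this paper needs only translation invariance and semicontinuity. Call a Lagrangian $F$ \emph{lower regular} if
\begin{itemize}
\item $F(t,\cdot)$ is lower semicontinuous for every $t\in\R$, and
\item $F$ is jointly lower semicontinuous at every point $(t,0)$.
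\end{itemize}
Call it \emph{regular} if $F$ and $-F$ are lower regular. For $\gamma>0$ put
\[\omega_\gamma(t)=\begin{cases}|t|^p+|t|^{np/(n-p)},&p<n,\\ |t|^n\exp(\gamma|t|^{n/(n-1)}),&p=n\ge2,\\ |t|^p,&p>n\text{ or }n=1.\end{cases}\]
We say that $F$ has \emph{natural growth} if for some $\gamma$
\begin{equation}\label{growth}
|F(t,\xi)|\le\gamma\big(\omega_\gamma(t)+|\xi|^p\big)\quad\text{for all }t,\xi.
\end{equation}
If $p>n$ or $n=1$, we allow $\gamma$ to depend on a bound for $|t|$. Continuity and semicontinuity refer to the norm of $W$ unless stated otherwise.

\begin{thm}\label{main}
A functional $z:W\to\R$ is a lower semicontinuous, translation invariant valuation if and only if there are $c\in\R$ and a lower regular Lagrangian $F$ of natural growth such that
\[z(f)=c+\int_{\R^n}F(f,\nabla f)\,dy\quad\text{for every }f\in W.\]
\end{thm}

The two most important subclasses can be read off from the Lagrangian.

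\begin{thm}\label{sub}
Let $z$ be as in Theorem \ref{main}.

{\rm(i)} $z$ is continuous if and only if $F$ can be chosen regular. Two regular choices differ by a function that vanishes for $\xi=0$ and is linear in $\xi$ for almost every $t$.

{\rm(ii)} For $p>1$, $z$ is sequentially weakly lower semicontinuous if and only if $F$ can be chosen nonnegative and convex in $\xi$.
\end{thm}

Continuity in $t$ cannot be required in (i): $\int\alpha(f)|\nabla f|^p$ is continuous for every bounded Borel function $\alpha$. Adding rotations gives a Hadwiger theorem.

\begin{cor}\label{had}
Let $n\ge2$. The lower semicontinuous (respectively, continuous) rigid motion invariant valuations $W\to\R$ are exactly the functionals
\[f\mapsto c+\int_{\R^n}K(f,|\nabla f|)\,dy,\]
where $K(t,|\xi|)$ is a lower regular (respectively, regular) Lagrangian of natural growth.
\end{cor}

Next we turn to transforms. Let $W_c$ consist of the compactly supported functions in $W$. A sequence converges in $W_c$ if it converges in norm and its supports stay in one compact set. A map $z$ with values in $C(\R^n)$ is \emph{continuous} if $f\mapsto z(f)(x)$ is continuous for each $x$. Following \cite{LM}, it is \emph{logarithmic translation covariant}, respectively \emph{$G$ covariant}, if
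\[z(f(\cdot-b))(x)=e^{-x\cdot b}z(f)(x),\qquad z(f\circ\phi^{-1})(x)=|\det\phi|\,z(f)(\phi^tx)\]
for all $b\in\R^n$, respectively all $\phi\in G$. The characterization of Li and Ma persists under Sobolev continuity, although this continuity admits dependence on the gradient.

\begin{thm}\label{lap}
Let $G=\SL$ if $n\ge3$, and $G=\mathrm{GL}^+(2)$ if $n=2$. A map $z:W_c\to C(\R^n)$ is a continuous, $G$ covariant and logarithmic translation covariant valuation if and only if
\[z(f)=\lt(h\circ f),\]
where $h\in C(\R)$, $h(0)=0$ and, in case $p\le n$, $|h(t)|\le\gamma\omega_\gamma(t)$ for some $\gamma$ and all $|t|\ge1$.
\end{thm}

The example $\int|\det(x,\nabla f)|e^{-x\cdot y}dy$ shows that $\mathrm{SL}(2)$ does not suffice in the plane. Call $z$ \emph{$\SL$ contravariant} if $z(f\circ\phi^{-1})(x)=z(f)(\phi^{-1}x)$ for $\phi\in\SL$.

\begin{thm}\label{contra}
Let $n\ge3$. A map $z:W\to C(\R^n)$ is a continuous, translation invariant and $\SL$ contravariant valuation if and only if
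\[z(f)(x)=c+\int_{\R^n}K(f,x\cdot\nabla f)\,dy,\]
where $c\in\R$ and $K(t,e_1\cdot\xi)$ is a regular Lagrangian of natural growth.
\end{thm}

Up to factors, $K=s^2$ gives the Fisher information matrix of $f^2$, and $K=|s|$ gives the projection body of the Lutwak--Yang--Zhang body. The next corollary removes the smoothness hypothesis from the classification of Gao and Ma \cite{GM}, and shows that discontinuous weights then appear.

\begin{cor}\label{tensor}
Let $2\le p<n$ be an integer. The continuous, translation invariant and $\SL$ contravariant valuations from $W$ to symmetric $p$-tensors are exactly the maps $f\mapsto\int\alpha(f)(\nabla f)^{\otimes p}\,dy$ with $\alpha$ bounded and Borel.
\end{cor}

The proof uses no classification of valuations on convex bodies. Its main step is to localize the valuation. We cut the region under the graph of $f$ into thin zigzag columns without vertical walls, and obtain a bounded density in the limit. This density is identified by blow-up and covering arguments in the spirit of \cite{Al93,BFM}.

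\section{Preliminaries and Notation}

The norm of $W$ is $\|\cdot\|$, and $|A|$ is the Lebesgue measure of $A$. We write $\Lip$ for the locally Lipschitz functions on $\R^n$, and $\Lip_c$ for those of compact support. A \emph{cutoff} is a smooth, compactly supported function with values in $[0,1]$. Constants $C$ may change from line to line.

If $a$ is a bounded Borel function, $A(t)=\int_0^ta$ and $f\in W^{1,1}_{loc}$, then $\nabla(A\circ f)=a(f)\nabla f$ (see \cite{Le}). In particular, $\nabla f=0$ almost everywhere on the preimage of a null set. For locally bounded Borel $a:\R\to\R^n$ and $f\in\Lip_c$, integration by parts gives
\begin{equation}\label{null}
\int a(f)\cdot\nabla f\,e^{-x\cdot y}dy=\int x\cdot A(f)\,e^{-x\cdot y}dy.
\end{equation}
So adding $a(t)\cdot\xi$ to $F$ does not change $I_F$ on $\Lip_c$. We also use the \emph{projection theorem} of Arsenin and Kunugui \cite[Theorem 18.18]{Ke}: a Borel subset of $\R^k\times\R^l$ whose sections in $\R^l$ are $\sigma$-compact has a Borel projection to $\R^k$.

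For a function $f$, let $\chi_f(y,t)=\one_{\{t<f(y)\}}-\one_{\{t<0\}}$, taken modulo null sets of $\R^{n+1}$.

\begin{lem}\label{sort}
Let $z$ be a real valuation on $W$ or $W_c$. If $\sum_{i=1}^m\chi_{f_i}=\sum_{i=1}^m\chi_{g_i}$, then $\sum z(f_i)=\sum z(g_i)$.
\end{lem}
\begin{proof}
Replacing two of the $f_i$ by their minimum and maximum changes neither $\sum\chi_{f_i}$ nor $\sum z(f_i)$. Finitely many such steps give $f_1\le\dots\le f_m$, and an ordered sequence is determined by $\sum\chi_{f_i}$.
\end{proof}

If $z(0)=0$, it follows that $\mu(\chi_f)=z(f)$ defines a homomorphism $\mu$ on the additive group generated by the $\chi_f$, $f\in W_c$. If $f,g\in W^{1,p}_{loc}$ agree outside a compact set, and a cutoff $\psi$ equals $1$ on that set, then $\chi_f-\chi_g=\chi_{\psi f}-\chi_{\psi g}$. We write
\[z[f,g]=\mu(\chi_f-\chi_g)=z(\psi f)-z(\psi g).\]
This quantity is additive over modifications of $g$ on disjoint sets.

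Two families of test functions will be used. For a Lipschitz, compactly supported $k:[0,\infty)\to[0,1]$ with $k(0)=1$, the \emph{plateau functions} are
\[u_l(y)=t\,k\big(\operatorname{dist}_\infty(y,[0,l]^n)\big),\qquad l\ge0.\]
If $F$ is locally bounded and $F(0,0)=0$, then
\begin{equation}\label{plateau}
I_F(u_l)=F(t,0)\,l^n+\sum_{i,\pm}\int_0^\infty F(tk(\tau),\pm tk'(\tau)e_i)(l+2\tau)^{n-1}d\tau .
\end{equation}
This is a polynomial in $l$ in which $l^n$ has coefficient $F(t,0)$.

Next, let $\xi_0,\dots,\xi_n\in\R^n$ satisfy
\begin{equation}\label{simplex}
\xi_0,\dots,\xi_n\text{ are affinely independent},\qquad\sum\lambda_i\xi_i=0,\qquad\lambda_i>0.
\end{equation}
The \emph{cone function} $\varphi(y)=(1+\min_i\xi_i\cdot y)_+$ is supported on a simplex. Since $\int\nabla\varphi=0$, the volumes of the sets $\{\nabla\varphi=\xi_i\}$ are proportional to the $\lambda_i$.

\begin{lem}\label{linear}
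Let $g:\R^n\to\R$, $g(0)=0$, $\sigma>0$ and $\kappa\ge0$. Suppose that
\[\Big|\sum\lambda_ig(\xi_i)\Big|\le\kappa\sum\lambda_i(\sigma^p+|\xi_i|^p)\]
whenever \eqref{simplex} holds. Define $a\in\R^n$ by $a_i=g(\sigma e_i)/\sigma$. Then
\[|g(\xi)-a\cdot\xi|\le C\kappa(\sigma^p+|\xi|^p)\]
for all $\xi$, with $C=C(n,p)$.
\end{lem}
\begin{proof}
Subtracting $a\cdot\xi$, we may assume $a=0$. Suppose the bound holds at $\sigma\eta_1,\dots,\sigma\eta_n$ for a basis $\eta_1,\dots,\eta_n$. If $\xi=-\sum\lambda_i\sigma\eta_i$ with $\lambda_i>0$, then $\lambda_i\le C|\xi|/\sigma$, and the hypothesis gives the bound at $\xi$. Thus it holds on the open cone spanned by the $-\eta_i$, with a new constant depending on the basis.

Starting from $e_1,\dots,e_n$, we obtain the bound at $\sigma e_0$, where $e_0=-\sum e_i$. The bases contained in $\{e_0,\dots,e_n\}$ then give it on a dense open cone. By compactness of the sphere, finitely many bases from this cone give it everywhere.
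\end{proof}

\section{Variational integrals}

This section contains the sufficiency of our conditions and two further facts on Lagrangians. The idea of the first lemma goes back to Marcus and Mizel \cite{MM79}.

\begin{lem}\label{mm}
Let $F$ be a Lagrangian that is lower semicontinuous in $\xi$, and let $f_k\to f$ in $W^{1,1}_{loc}$. Along a subsequence, $\liminf F(f_k,\nabla f_k)\ge F(f,\nabla f)$ almost everywhere on $\{\nabla f\ne0\}$.
\end{lem}
\begin{proof}
Let $E\subset\R$ be Borel. By the chain rule, $\one_E(f_k)\nabla f_k\to\one_E(f)\nabla f$ as distributions, and hence $\one_E(f_k)\nabla f$ has the same limit. So $\one_E(f_k)\to\one_E(f)$ weakly$^*$ on $\{\nabla f\neq0\}$. These are indicator functions, so they converge locally in measure there.

Apply this to the sets $E=\{t:F(t,\cdot)>q\text{ on }O\}$, with $q$ rational and $O$ in a countable base of $\R^n$. They are Borel by the projection theorem. Choose a subsequence along which $\nabla f_k$ and all the $\one_E(f_k)$ converge almost everywhere on $\{\nabla f\ne0\}$. At such a point $y$, let $q<F(f(y),\nabla f(y))$. Then $f(y)\in E$ for some $O\ni\nabla f(y)$, and so $F(f_k(y),\nabla f_k(y))>q$ for large $k$.
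\end{proof}

\begin{thm}\label{suff}
If $F$ is lower regular and has natural growth, then $I_F$ is a finite, lower semicontinuous, translation invariant valuation on $W$. It is continuous if $F$ is regular. It is sequentially weakly lower semicontinuous if $F$ is nonnegative and convex in $\xi$.
\end{thm}
\begin{proof}
For $g\in W$, the function $\omega_\gamma(g)$ is integrable. For $p<n$ this is Sobolev's inequality. For $p=n\ge2$ it follows from Trudinger's inequality \cite{Tr}, applied to $(|g|-M)_+$ with $M$ large. In the remaining cases it is trivial, and $g$ is bounded. Hence $I_F$ is finite. It is a valuation because $\nabla f=\nabla g$ almost everywhere on $\{f=g\}$.

Let $f_k\to f$. Every subsequence has a further one with $\sum\|f_k-f\|<\infty$. Along it, $|f_k|\le|f|+\sum_j|f_j-f|\in W$ and the gradients have a majorant in $L^p$. So the functions $F(f_k,\nabla f_k)$ have an integrable majorant. Now use Fatou's lemma, with Lemma \ref{mm} on $\{\nabla f\ne0\}$ and the joint lower semicontinuity on $\{\nabla f=0\}$. For regular $F$, apply this to $\pm F$.

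The last assertion follows from Rellich's theorem and the following result of De Giorgi, Buttazzo and Dal Maso \cite{DBD}. Let $F\ge0$ be Borel and convex in $\xi$, let $F(\cdot,0)$ be lower semicontinuous, and let $\limsup_{\xi\to0}(F(t,0)-F(t,\xi))_+/|\xi|$ be locally integrable in $t$. Then $I_F$ is lower semicontinuous on $W^{1,1}_{loc}$ for convergence in $L^1_{loc}$. The integrability holds here because $F$ is locally bounded and convex in $\xi$.
\end{proof}

\begin{lem}\label{unique}
Let $F$ be regular and locally bounded with $F(0,0)=0$, and let $x\in\R^n$. If $\int F(f,\nabla f)e^{-x\cdot y}dy=0$ for all $f\in\Lip_c$, then $F(t,\cdot)$ is affine for almost every $t$. If $x=0$, then also $F(\cdot,0)=0$.
\end{lem}
\begin{proof}
Let $t$ be a Lebesgue point of $F(\cdot,\xi)$ for all rational $\xi$. Let $\varphi$ be a cone function with rational $\xi_i$, and let $f=t$ near the origin. Compare $f$ with $f+r\varphi(\cdot/r)$, divide by $r^n$ and let $r\to0$. This gives $\sum\lambda_i(F(t,\xi_i)-F(t,0))=0$. By continuity the same holds whenever \eqref{simplex} does, and Lemma \ref{linear} applies with $\kappa=0$. The last statement follows from \eqref{plateau}.
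\end{proof}

The next lemma adapts the iteration in Alberti's Lusin type theorem \cite{Al91}.

\begin{lem}\label{lusin}
Let $B\subset\R\times\R^n$ be Borel, with compact sections $B_t\subset\{1/m\le|\xi|\le m\}$. If $B_t\neq\emptyset$ for a set of $t$ of positive measure, then some $f\in\Lip$ satisfies $(f,\nabla f)\in B$ on a set of positive measure.
\end{lem}
\begin{proof}
The function $d(t,\xi)=\min\{1,\operatorname{dist}(\xi,B_t)\}$ is Borel, and continuous in $\xi$. For $k\ge k_0$, with $k_0$ large, we construct $f_k\in\Lip$ and decreasing bounded sets $A_k$ such that $f_k$ is affine near each $y\in A_k$ and
\[d(f_k(y),\nabla f_k(y))<4^{-k}.\]
In particular $|\nabla f_k|\ge1/(2m)$ on $A_k$. A suitable linear function with rational gradient gives $f_{k_0}$ and a set $A_{k_0}$ of positive measure.

Almost every $y\in A_k$ is a density point of $A_k$ with the following property. There is a rational $\xi'\neq0$, within $4^{-k}$ of $\xi=\nabla f_k(y)$, such that $f_k(y)$ is a density point of $\{d(\cdot,\xi')<4^{-k-1}\}$. On a small ball $B(y,r)$, add to $f_k$ the function
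\[\psi\big((\cdot-y)/r\big)\,(\xi'-\xi)\cdot(\cdot-y),\]
where $\psi$ is a cutoff in the unit ball, equal to $1$ on $B(0,1-2^{-k})$, with $|\nabla\psi|\le C2^k$. The added function has Lipschitz constant at most $C2^{-k}$. For small $r$, all but a fraction $C2^{-k}$ of the ball consists of points of $A_k$ that meet the requirements for $k+1$. Vitali's covering theorem provides finitely many disjoint such balls, and thereby $f_{k+1}$ and $A_{k+1}$, with $|A_{k+1}|\ge(1-C2^{-k})|A_k|$.

Thus $A=\bigcap A_k$ has positive measure, and $f_k$ converges in $W^{1,\infty}_{loc}$ to some $f$. Lemma \ref{mm} gives $d(f,\nabla f)=0$ almost everywhere on $A$.
\end{proof}

\section{Characterizations of variational integrals}

In Sections \ref{s1} and \ref{s2} we fix $x\in\R^n$ and a lower semicontinuous valuation $z:W_c\to\R$ with
\[z(0)=0,\qquad z(f(\cdot-b))=e^{-x\cdot b}z(f).\]

\subsection{The density of a valuation}\label{s1}

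\begin{lem}\label{local}
For every $M$ there are $C,\delta>0$ with the following property. Let $B=B(y,r)$ with $|y|\le M$. Let $f,g\in W^{1,p}_{loc}$ agree outside $B$, and let $|f|,|g|\le M$ on $2B$. If
\[E=r^n+\int_{2B}(|\nabla f|^p+|\nabla g|^p)\le\delta,\]
then $|z[f,g]|\le CE$.
\end{lem}
\begin{proof}
Fix $c_0\in\R$. In $W^{1,p}_0(B(0,1))$, consider the open set of functions with essential supremum above $|c_0|$ and essential infimum below $-|c_0|$. By Baire's theorem and lower semicontinuity, $z$ is bounded on a nonempty open subset $U$ of it. The set $U$ contains a smooth function, which takes the value $c_0$. Flattening this function near such a point changes it arbitrarily little in norm. So $U$ contains a function equal to $c_0$ near some closed ball $B_0$. Hence there are $\eta,C>0$ such that
\begin{equation}\label{baire}
|z[c+w,c]|\le C\quad\text{if }|c-c_0|\le\eta,\ \operatorname{supp}w\subset B_0,\ \|\nabla w\|_p^p\le\eta.
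\end{equation}
Finitely many of the intervals $|c-c_0|<\eta$ cover $[-M,M]$.

Now let $c$ be the common mean of $f$ and $g$ on $2B\setminus B$. Let $\psi$ be a cutoff in $2B$, equal to $1$ on $B$, with $|\nabla\psi|\le C/r$. Then
\[z[f,g]=z[c+\psi(f-c),c]-z[c+\psi(g-c),c].\]
By Poincar\'e's inequality, $w=\psi(f-c)$ satisfies $\|\nabla w\|_p^p\le CE$. If $E$ is small, we can place at least $1/(CE)$ disjoint translates of $w$ in $B_0$ so that \eqref{baire} applies to their sum. Each contributes $z[c+w,c]$ times a factor $e^{-x\cdot b}$, which is bounded below by a positive constant. So $|z[c+w,c]|\le CE$. The same holds for $g$.
\end{proof}

\begin{lem}\label{density}
There is a map $D:\Lip\to L^\infty_{loc}(\R^n)$ with $D0=0$ such that

{\rm(a)} $z(f)=\int Df(y)\,e^{-x\cdot y}dy$ for $f\in\Lip_c$;

{\rm(b)} $D$ commutes with translations;

{\rm(c)} if $f=g$ on an open set, then $Df=Dg$ there;

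{\rm(d)} if $|f|,|\nabla f|\le R$ on an open set, then $|Df|\le C_R$ there.
\end{lem}
\begin{proof}
The integer translates of the slanted box
\[Q=\{(y,t):0\le t<1,\ 0\le t-y_i<1\text{ for }i=1,\dots,n\}\]
tile $\R^{n+1}$. For $\e>0$, $b\in\R^n$ and $k\in\mathbb Z$, let $Q_{b,k}=(b,k\e)+\e Q$. This set has the form $\{\alpha(y)\le t<\beta(y)\}$, where $\alpha,\beta$ are $1$-Lipschitz and $\{\alpha<\beta\}\subset b+[-\e,\e]^n$. Hence
\[\chi_f\one_{Q_{b,k}}=\chi_{\alpha\vee(f\wedge\beta)}-\chi_{\alpha\vee(0\wedge\beta)}\]
lies in the domain of $\mu$. Define
\[D_\e f(b)=\e^{-n}e^{x\cdot b}\sum_{k\in\mathbb Z}\mu(\chi_f\one_{Q_{b,k}}).\]
The sum is finite. It is Borel in $b$, since $z$ is lower semicontinuous. The map $D_\e$ commutes with translations, and $D_\e f(b)$ depends only on the restriction of $f$ to $b+[-\e,\e]^n$. For $f\in\Lip_c$, the tiling gives
\[z(f)=\e^n\sum_{j\in\mathbb Z^n}D_\e f(b+\e j)\,e^{-x\cdot(b+\e j)}\]
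for every $b$. Averaging over $b\in[0,\e)^n$ shows that $D_\e$ satisfies (a).

It remains to bound $D_\e$ uniformly. For a constant function $c$, the function $D_\e c$ is a constant $h_\e(c)$. Suppose $|f|,|\nabla f|\le R$ on $b+[-\e,\e]^n$, and let $\e$ be small in terms of $R$. Translating $b$ to the origin and using Lemma \ref{local}, we see that each $k$ contributes at most $C_R$ to $|D_\e f(b)|$. In particular $H_\e=\sup_{|c|\le R}|h_\e(c)|$ is finite. Moreover, $\chi_f-\chi_{f(b)}$ vanishes on $Q_{b,k}$ for all but $C_R$ values of $k$. Therefore
\[|D_\e f(b)-h_\e(f(b))|\le C_R.\]
Choose a cutoff $\psi$ such that, for the measure $e^{-x\cdot y}dy$, the set $\{\psi=1\}$ has mass $m>0$ and $\{0<\psi<1\}$ has mass at most $m/2$. By (a) for $D_\e$,
\[|z(c\psi)-m\,h_\e(c)|\le\tfrac m2H_\e+C_R\qquad(|c|\le R).\]
Used for one fixed $\e$, this shows that $z(c\psi)$ is bounded for $|c|\le R$. Used for all small $\e$, it then gives $H_\e\le C_R$. So $|D_\e f(b)|\le C_R$.

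Fix a free ultrafilter on $\mathbb N$, and let $Df$ be the local weak$^*$ limit of $D_{1/j}f$ along it. Properties (a)--(d) follow.
\end{proof}

By (a) and (c), $z[f,g]=\int(Df-Dg)e^{-x\cdot y}dy$ whenever $f,g\in\Lip$ agree outside a compact set. By (b), the density of a constant function $t$ is a constant, which we denote by $h(t)$.

\subsection{The Lagrangian of a valuation}\label{s2}

Call $y$ a \emph{good point} of $g\in\Lip$ if $g$ is differentiable at $y$ and $y$ is a Lebesgue point of $\nabla g$ and $Dg$. Almost every point is good. Let
\[J=\{(g(y),\nabla g(y),Dg(y)):g\in\Lip,\ y\text{ a good point of }g\}\subset\R\times\R^n\times\R.\]
Let $J'$ be the set of limits of sequences in $J$ with constant first coordinate. Note that $(t,0,h(t))\in J$ for all $t$.

\begin{lem}\label{paste}
Let $(t,\xi,s)\in\R\times\R^n\times\R$, $b\in\R^n$ and $\e>0$, and let $P$ be a bounded open set. There is $\eta>0$ such that the following holds for every $(t',\xi',s')\in J$ within distance $\eta$ of $(t,\xi,s)$. For all sufficiently small $r>0$, there is $w\in\Lip_c$, supported in $P$ and with $|w|\le\e$, such that $f(y)=t'+\xi\cdot(y-rb)+rw(y/r)$ satisfies
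\[\int_P\big(|\nabla w(y)|^p+|Df(ry)-s|\big)dy\le\e.\]
\end{lem}
\begin{proof}
Let $R=|t|+|\xi|+1$. Choose a cutoff $\psi$ in $P$ that equals $1$ on an open set $P'$ with $(C_R+|s|)|P\setminus P'|\le\e/4$. We take $\eta$ small in terms of these data.

By (b), the triple $(t',\xi',s')$ comes from some $g$ with a good point at the origin. Put
\[\ell(y)=\xi\cdot(y-b),\qquad\ell'(y)=\xi'\cdot(y-b),\qquad g_r(y)=\frac{g(r(y-b))-t'}r.\]
As $r\to0$, we have $g_r\to\ell'$ uniformly on $P$ and in $W^{1,p}(P)$, and $Dg(r(\cdot-b))\to s'$ in $L^1(P)$. Let $R'$ be $R+1$ plus a Lipschitz constant of $g$ near $0$. Choose a cutoff $\psi'$ in $P'$ that equals $1$ on an open set $P''$ with $(C_{R'}+|s|)|P'\setminus P''|\le\e/4$. Set
\[w=\psi(\ell'-\ell)+\psi'(g_r-\ell').\]
For small $\eta$ and $r$, the function $w$ is as small as required, uniformly and in $W^{1,p}$. Both $|f|$ and $|\nabla f|$ are at most $R$ on $r(P\setminus\operatorname{supp}\psi')$, and at most $R'$ on $rP$. On $rP''$ we have $f=g(\cdot-rb)$. The estimate now follows from (b), (c) and (d).
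\end{proof}

\begin{lem}\label{jets}
{\rm(i)} If $(t,\xi,s)\in J$ and $|t|,|\xi|\le R$, then $|s|\le C_R$.

{\rm(ii)} If $(t,0,s)$ lies in the closure of $J$, then $s\ge h(t)$.

{\rm(iii)} Let $f\in\Lip$. For almost every $y$, we have $Df(y)\le s$ for all $s$ with $(f(y),\nabla f(y),s)\in J'$.
\end{lem}
\begin{proof}
(i) Apply Lemma \ref{paste} to the triple itself, with $b=0$, $\e=1$ and $P$ the unit ball. Lemma \ref{local} gives $|z[f,t+\xi\cdot y]|\le C_Rr^n$. Express the left side by densities, use (d) for the affine function, and divide by $r^n$.

(ii) Apply Lemma \ref{paste} with $\xi=b=0$, $P=(0,1)^n$, $|t'-t|\le\e$ and $1/r$ an integer. Repeat the resulting function on $rP$ periodically over $P$. Outside $P$, continue it by $t+(t'-t)(1-\operatorname{dist}(y,P)/\e)_+$. The functions $f_\e$ so obtained satisfy $f_\e-t\to0$ in $W_c$, and
\[z[f_\e,t]\to(s-h(t))\int_Pe^{-x\cdot y}dy.\]
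By lower semicontinuity, the limit is nonnegative.

(iii) Otherwise there are $\kappa>0$ and a bounded set $A$ of good points, of positive outer measure, such that each $y\in A$ admits $(f(y),\nabla f(y),s)\in J'$ with $s<Df(y)-\kappa$. By (i), these numbers $s$ are bounded.

Let $\e>0$, and let $Q$ be a small cube centred at $y\in A$. Let $Q'$ be the concentric cube scaled by $1-\theta$. On $Q\setminus Q'$, interpolate with a cutoff between $f$ and its tangent affine function at $y$. On $Q'$, insert the function of Lemma \ref{paste}, with $t'=f(y)$ and $b=0$, translated to $y$. Call the result $f_Q$.

For small $Q$, the values and gradients of $f_Q$ on $Q\setminus Q'$ are bounded independently of $\theta$, $\e$ and $y$. By (d), we can therefore fix $\theta$ so small that, for all small $\e$ and all sufficiently small $Q$,
\[z[f_Q,f]\le-\frac\kappa2\int_Qe^{-x\cdot y}dy,\qquad\int_Q|\nabla f_Q-\nabla f|^p\le C\e|Q|.\]
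Vitali's theorem, which does not require $A$ to be measurable, gives finitely many disjoint such cubes, within a fixed bounded set, whose total volume is at least half the outer measure of $A$. Perform all these modifications and call the result $f_\e$. Then $f_\e-f\to0$ in $W_c$, while $z[f_\e,f]$ stays below a negative constant. This contradicts lower semicontinuity.
\end{proof}

\begin{thm}\label{lip}
There is a locally bounded, lower regular Lagrangian $F$ with $F(\cdot,0)=h$ such that $Df=F(f,\nabla f)$ almost everywhere, for every $f\in\Lip$. In particular
\[z(f)=\int_{\R^n}F(f,\nabla f)\,e^{-x\cdot y}dy\qquad(f\in\Lip_c).\]
If $z$ is continuous, then $F$ can be taken regular.
\end{thm}
\begin{proof}
We first replace $J'$ by a Borel subset. Let $O$ run through a countable base of $\R^n\times\R$, and put
\[J_O=\{t:(t,\xi,s)\in J\text{ for some }(\xi,s)\in O\}.\]
Let $T_O$ be a Borel subset of $J_O$ such that every measurable subset of $J_O\setminus T_O$ is null. Define
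\[S=\{(t,\xi,s):t\in T_O\text{ for every }O\ni(\xi,s)\}.\]
Then $S$ is Borel, $S\subset J'$, and its section $S_t$ is closed for every $t$. We claim that for each $f\in\Lip$,
\begin{equation}\label{inS}
(f,\nabla f,Df)\in S\quad\text{almost everywhere on }\{\nabla f\ne0\}.
\end{equation}
Indeed, let $Y$ be a compact set of good points at which $\nabla f\ne0$, $(\nabla f,Df)\in O$ and $f\notin T_O$. Then $f(Y)$ is a compact subset of $J_O\setminus T_O$, hence null. So $Y$ is null, and \eqref{inS} follows.

Write $S_{t,\xi}=\{s:(t,\xi,s)\in S\}$. These sets are compact and locally uniformly bounded, by Lemma \ref{jets}(i). Apply \eqref{inS} to linear functions with rational gradients and use that $S_t$ is closed. It follows that, for almost every $t$, all the sets $S_{t,\xi}$ are nonempty. By Lemma \ref{jets}(i),(ii), the function $h$ is locally bounded and lower semicontinuous. Let $N$ be a Borel null set containing $0$, the exceptional $t$ above, and all points that are not Lebesgue points of $h$. Put
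\[F(t,\xi)=\begin{cases}\min S_{t,\xi},&t\notin N,\ \xi\ne0,\\ h(t),&\text{otherwise}.\end{cases}\]
This function is locally bounded, and Borel by the projection theorem. It is lower semicontinuous in $\xi\ne0$ because $S_t$ is closed. It is jointly lower semicontinuous at $(t,0)$ by Lemma \ref{jets}(ii).

On $\{\nabla f\ne0\}$, the equality $Df=F(f,\nabla f)$ follows from \eqref{inS} and Lemma \ref{jets}(iii). Almost everywhere on $\{\nabla f=0\}$, we have $Df\ge h(f)$ by (ii) and $Df\le h(f)$ by (iii).

If $z$ is continuous, Lemma \ref{jets} also applies to $-z$ and $-D$. Hence $F$ is continuous at each $(t,0)$. Also, for every $f\in\Lip$, the set $S_{f(y),\nabla f(y)}$ has at most one element for almost every $y$. By Lemma \ref{lusin}, each of the sets
\[\{(t,\xi):1/m\le|\xi|\le m,\ \operatorname{diam}S_{t,\xi}\ge1/m\}\]
projects to a null set of $t$. Include these null sets in $N$. For $t\notin N$, the function $F(t,\cdot)$ then has a closed, locally bounded graph over $\R^n\setminus\{0\}$, and so it is continuous there.
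\end{proof}

We keep $F$ and $N$ from this proof. All values $F(t,\xi)$ with $t\notin N$ can be tested.

\begin{lem}\label{test}
Let $t\notin N$ and $\e>0$, and let $\varphi$ be continuous and piecewise affine on a polytope $P$. For all small $r$, there is $w\in\Lip_c$, supported in the interior of $P$ and with $|w|\le\e$, such that $f=t+r(\varphi+w)(\cdot/r)$ satisfies
\[\int_P\big(|\nabla w(y)|^p+|Df(ry)-F(t,\nabla\varphi(y))|\big)dy\le\e.\]
\end{lem}
\begin{proof}
We treat the finitely many affine pieces separately. If $\varphi=\xi\cdot(y-b)$ with $\xi\ne0$, then $(t,\xi,F(t,\xi))\in J'$, and Lemma \ref{paste} applies with $t'=t$. Suppose $\varphi$ is a constant $c$. Since $t$ is a Lebesgue point of $h$, there are $c_r\to c$ with $h(t+rc_r)\to h(t)$. Take $w=(c_r-c)\psi$, where the cutoff $\psi$ equals $1$ on most of the piece, and use (c) and (d).
\end{proof}

\subsection{Valuations on Sobolev spaces}

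Now let $z:W\to\R$ be a lower semicontinuous, translation invariant valuation with $z(0)=0$. By Baire's theorem, $z$ is bounded on a ball centred at some $f_0\in\Lip_c$. Any $f\in W_c$ can be translated off the support of $f_0$, and then $z(f)=z(f_0+f)-z(f_0)$. Applying this to sums of disjoint translates of $f$, we find $C,\delta>0$ with
\begin{equation}\label{small}
|z(f)|\le C\|f\|^p\qquad(f\in W_c,\ \|f\|\le2\delta).
\end{equation}

\begin{lem}\label{gr}
Let $F$ be the Lagrangian of Theorem \ref{lip} for $x=0$. There is a locally bounded Borel function $a:\R\to\R^n$ such that $F(t,\xi)-a(t)\cdot\xi$ has natural growth.
\end{lem}
\begin{proof}
For $t\ne0$ we choose a profile $k$ and a length $\rho$ such that the plateau functions satisfy
\begin{equation}\label{cap}
\|u_l\|\le\delta\quad(0\le l\le\rho),\qquad\rho^{-n}\le\gamma\omega_\gamma(t).
\end{equation}
Let $\Lambda$ be a large constant.
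\begin{itemize}
\item If $p<n$, take $k(\tau)=(1-\tau/\rho)_+$ and $\rho^{-n}=\Lambda\omega_\gamma(t)$. Here $\|u_l\|^p\le C|t|^p(\rho^n+\rho^{n-p})$.
\item If $p=n\ge2$, take $k(\tau)=(1-L^{-1}\log(1+\tau/\rho))_+$, with $L=\Lambda(1+|t|^{n/(n-1)})$ and $\rho=e^{-L}/(\Lambda|t|)$. Here $\|u_l\|^n\le C(\Lambda^{-n}+|t|^nL^{1-n})$.
\item If $p>n$ or $n=1$, the first choice works as long as $\rho\ge1$, that is, for $|t|\le t_0$ with some $t_0>0$.
\end{itemize}
By \eqref{small}, the polynomial \eqref{plateau} is bounded by $C$ on $[0,\rho]$. Hence
\begin{equation}\label{hbound}
|h(t)|\le C\rho^{-n}.
\end{equation}
Comparing $u_\rho+v$ with $u_\rho$ also gives
\begin{equation}\label{vbound}
|z[t+v,t]|\le C\qquad(\operatorname{supp}v\subset[0,\rho]^n,\ \|v\|\le\delta,\ |v|\le1).
\end{equation}
If $p>n$ or $n=1$, and $t_0\le|t|\le M$, then \eqref{hbound} and \eqref{vbound} hold by local boundedness of $h$ and Lemma \ref{local}, with $\rho,\delta,C$ depending on $M$. In this case the constants below depend on $M$.

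Let $t\notin N$, and let $\varphi$ be a cone function with support $P$. Take $w$ from Lemma \ref{test}, and let $v$ be a sum of $m$ disjoint translates of $r(\varphi+w)(\cdot/r)$. Translates of a simplex can be packed with density at least $1/n!$. So, for small $r$, we can meet the conditions in \eqref{vbound} with
\[mr^n\ge C^{-1}\min\{\rho^n/|P|,\ \|\nabla\varphi\|_p^{-p}\}.\]
Letting $\e\to0$, we obtain
\[\Big|\int_P(F(t,\nabla\varphi)-h(t))\,dy\Big|\le C\int_P(\rho^{-n}+|\nabla\varphi|^p)\,dy.\]
Thus Lemma \ref{linear} applies to $g=F(t,\cdot)-h(t)$ with $\sigma^p=\omega_\gamma(t)$. It yields a Borel function $a$, which we set to zero on $N$. Together with \eqref{hbound}, it gives natural growth for $F-a\cdot\xi$. Finally, $a$ is locally bounded because both $F$ and $F-a\cdot\xi$ are.
\end{proof}

A semicontinuous functional is in general not determined by its values on a dense subspace. Our valuations are.

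\begin{lem}\label{ext}
Two lower semicontinuous, translation invariant valuations $W\to\R$ that agree on $\Lip_c$ are equal.
\end{lem}
\begin{proof}
Let $z$ be such a valuation, with $z(0)=0$. We give three approximations, not depending on $z$, along which $z$ converges. Together they lead from $W$ to $\Lip_c$.

\emph{Compact support.} Let $f\in W$. Let $\psi$ be a cutoff in $B(0,2)$ that equals $1$ on $B(0,1)$, and put $\psi_k=\psi(\cdot/k)$ and $f_k=(1-\psi_k)f$. By Lemma \ref{sort},
\[z(f)-z(\psi_{2k}f)=z(f_k)-z(\psi_{2k}f_k).\]
Here $z(\psi_{2k}f_k)\to0$ by \eqref{small}, and $\liminf z(f_k)\ge0$. So $\limsup z(\psi_{2k}f)\le z(f)$. Lower semicontinuity at $f$ now gives $z(\psi_{2k}f)\to z(f)$.

\emph{Boundedness.} Let $f\in W_c$, and let $T_M$ denote truncation at $\pm M$. Let $g_M=\theta_M\circ f$, where $\theta_M(t)=t$ for $|t|\ge M$, $\theta_M(t)=0$ for $|t|\le M/2$, and $\theta_M$ is affine in between. By Lemma \ref{sort} and \eqref{small},
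\[z(f)-z(T_Mf)=z(g_M)-z(T_Mg_M)\to0\qquad(M\to\infty).\]

\emph{Lipschitz continuity.} Let $f\in W_c$ be bounded. We use the Calder\'on--Zygmund decomposition of Sobolev functions (see \cite{AC}). Let $\Omega$ be the open set where the maximal function of $|\nabla f|^p$ exceeds $\lambda^p$. For $\lambda\ge1$ it lies in a fixed ball, and $|\Omega|\to0$ as $\lambda\to\infty$. Take a Whitney cover of $\Omega$ by balls $B_i$ such that the balls $2B_i\subset\Omega$ have bounded overlap, and an associated partition of unity $\psi_i$. Let $v_i=\psi_i(f-c_i)$, where $c_i$ is the mean of $f$ on $B_i$. The decomposition states that $g=f-\sum v_i$ is Lipschitz and that $\|\nabla v_i\|_p^p\le C\int_{B_i}|\nabla f|^p$.

The functions $f_k=f-\sum_{i\le k}v_i$ are bounded by $\|f\|_\infty$ and converge to $g$ in $W$. Their gradients are dominated by $\Gamma=|\nabla f|+\sum|\nabla v_i|$, and $\int_\Omega\Gamma^p\le C\int_\Omega|\nabla f|^p$. For large $\lambda$, Lemma \ref{local} applies to every pair $f_k,f_{k-1}$. Lower semicontinuity at $g$ gives
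\[z(g)\le z(f)+\sum_k|z[f_k,f_{k-1}]|\le z(f)+C\int_\Omega(1+|\nabla f|^p).\]
As $\lambda\to\infty$, the last integral tends to $0$ and $g\to f$ in $W$. By lower semicontinuity at $f$, we conclude that $z(g)\to z(f)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sub}]
Sufficiency is Theorem \ref{suff}. For necessity, subtract $c=z(0)$, and take $F$ and $a$ from Theorem \ref{lip} and Lemma \ref{gr}. The Lagrangian $F-a\cdot\xi$ has natural growth and is lower regular. It is regular if $z$ is continuous. By \eqref{null}, it represents $z$ on $\Lip_c$. By Theorem \ref{suff} and Lemma \ref{ext}, it represents $z$ on $W$. The uniqueness statement is Lemma \ref{unique}.

Now let $p>1$ and let $z$ be weakly lower semicontinuous. Let $F^c(t,\xi)$ be the infimum of $\sum\lambda_iF(t,\xi_i)$ over all convex combinations $\xi=\sum\lambda_i\xi_i$. It is Borel by the projection theorem. We claim that
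\begin{equation}\label{convex}
F^c(f,\nabla f)=F(f,\nabla f)\quad\text{almost everywhere, for every }f\in\Lip.
\end{equation}
Otherwise, for some $m$, there is a bounded set of good points $y$, of positive outer measure, with $t=f(y)\notin N$ and
\[\nabla f(y)=\sum\lambda_i\xi_i,\qquad|\xi_i|\le m,\qquad\sum\lambda_iF(t,\xi_i)<Df(y)-1/m.\]
The usual lamination (see \cite[Chapter X]{ET}) gives a piecewise affine $\varphi$ on a cube, with linear boundary values of gradient $\nabla f(y)$ and with $|\nabla\varphi|\le m+1$, whose gradient takes the values $\xi_i$ in proportions arbitrarily close to the $\lambda_i$. Repeat the proof of Lemma \ref{jets}(iii), inserting on $Q'$ the function that Lemma \ref{test} provides for $\varphi$. The resulting $f_\e-f$ are bounded in $W$ and tend to $0$ uniformly, hence weakly in $W$. But $z[f_\e,f]$ stays below a negative constant. This contradiction proves \eqref{convex}.

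Subtracting $a\cdot\xi$ does not affect \eqref{convex}, so we may assume that $F$ has natural growth. For constant $f$, \eqref{convex} gives $F^c(t,0)=h(t)$. So $F^c(t,\cdot)$ is a finite convex function. Let $a'(t)$ be its subgradient of least norm at $0$. Then
\[|a'(t)\cdot\xi|\le\max_\pm F(t,\pm\xi)-h(t).\]
Hence $\hat F=F^c-a'\cdot\xi$ has natural growth and satisfies $\hat F(t,\xi)\ge\hat F(t,0)=h(t)$. In particular it is lower regular. It represents $z$ on $\Lip_c$, and so on $W$. Finally, $f(\cdot-b)\to0$ weakly as $|b|\to\infty$, which gives $z\ge0$. By \eqref{plateau}, $h\ge0$, and therefore $\hat F\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{had}]
If $z=c+I_F$ is rotation invariant, replace $F(t,\xi)$ by the average of $F(t,\vartheta\xi)$ over $\vartheta\in\mathrm{SO}(n)$. By Fubini's theorem, the average represents $z$. It has natural growth, and by Fatou's lemma it inherits lower regularity or regularity. The converse is clear.
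\end{proof}

\subsection{Laplace transforms and Fisher information}

For a regular Lagrangian $F$, put
\[\Delta_t(\xi,\eta)=F(t,\xi+\eta)-F(t,\xi)-F(t,\eta)+F(t,0).\]
Suppose that $F$ is locally bounded, and that $\int F(f,A\nabla f)e^{-x\cdot y}dy$ is the same functional on $\Lip_c$ for all $A$ in a matrix group. Apply Lemma \ref{unique} for $A$ in a countable dense subset, and use continuity. For almost every $t$, we obtain
\begin{equation}\label{delta}
\Delta_t(A\xi,A\eta)=\Delta_t(\xi,\eta)\quad\text{for all }A,\xi,\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lap}]
For $h$ as stated, the covariance follows by a change of variables. Continuity follows from the majorants in the proof of Theorem \ref{suff}.

Conversely, fix $x\ne0$. Translation covariance gives $z(0)(x)=0$, so Theorem \ref{lip} represents $z(\cdot)(x)$ on $\Lip_c$ by a regular $F$. By $G$ covariance, \eqref{delta} holds for the matrices $A=\phi^{-t}\in G$ that fix $x$.

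Let $\xi\notin\R x$, and let $\eta$ lie in the plane spanned by $x$ and $\xi$. There are $A_\e\in G$ with $A_\e x=x$ and $A_\e\xi=\e\xi$. Letting $\e\to0$ in \eqref{delta} gives $\Delta_t(\xi,\eta)=0$. So $F(t,\cdot)-F(t,0)$ is linear on every two-dimensional subspace containing $x$. In particular it is odd, and so is $\Delta_t$. If $x,\xi,\eta$ are independent, some $A\in\SL$ fixes $x$ and changes the signs of $\xi$ and $\eta$. Hence $\Delta_t(\xi,\eta)=0$ in this case as well.

Thus $F(t,\xi)=F(t,0)+a(t)\cdot\xi$ for almost every $t$, with $a$ locally bounded. By \eqref{null},
\[z(f)(x)=\lt(h_x\circ f)(x)\qquad(f\in\Lip_c),\]
where $h_x$ is continuous and $h_x(0)=0$. Approximating multiples of an indicator function shows that $h_x$ is unique. Since $G$ is transitive on $\R^n\setminus\{0\}$, covariance shows that $h_x=h$ does not depend on $x$. The formula extends to $x=0$ by continuity in $x$.

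Let $p\le n$ and $|t|\ge1$. The plateau functions in \eqref{cap} are then supported in a fixed ball. If $\delta$ is small, $z(\cdot)(0)$ is bounded on them by continuity. As in \eqref{hbound}, this gives the growth condition on $h$. Both sides of the formula are now continuous on $W_c$, in which $\Lip_c$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contra}]
Sufficiency follows from Theorem \ref{suff} and dominated convergence. Conversely, $z(0)$ is an $\SL$ invariant continuous function, hence a constant $c$. By Theorem \ref{sub}, $z(\cdot)(e_1)=c+I_F$ with $F$ regular and of natural growth. Contravariance gives \eqref{delta} for all $A\in\SL$ that preserve the first coordinate.

Let $\pi$ be the orthogonal projection onto $\R e_1$. Suppose $\pi\xi\ne0$, and write $\eta=\lambda\xi+\eta'$ with $\pi\eta'=0$. Since $n-1\ge2$, there are such matrices $A_\e$ with $A_\e\xi=\pi\xi$ and $A_\e\eta'=\e\eta'$. Hence $\Delta_t(\xi,\eta)=\Delta_t(\pi\xi,\pi\eta)$, and by continuity this holds for all $\xi,\eta$. So $F(t,\xi)-F(t,\pi\xi)$ is linear in $\xi$ for almost every $t$. By \eqref{null} and density, the formula holds at $x=e_1$ with $K(t,s)=F(t,se_1)$. Contravariance gives it for $x\ne0$, and continuity for $x=0$.
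\end{proof}

\begin{proof}[Proof of Corollary \ref{tensor}]
Identify symmetric $p$-tensors with homogeneous polynomials of degree $p$ in $x$, and apply Theorem \ref{contra}. Sufficiency is immediate. For necessity, homogeneity gives $c=0$. By Lemma \ref{unique}, for almost every $t$ and all $\lambda\in\R$, the function $g=K(t,\cdot)$ satisfies
\[g(\lambda s)-\lambda^pg(s)=s\big(g(\lambda)-\lambda^pg(1)\big).\]
Interchange $\lambda$ and $s$, subtract, and put $\lambda=2$. This gives $K(t,s)=\alpha(t)s^p+\beta(t)s$. The linear term contributes nothing, and letting $s\to\infty$ in \eqref{growth} shows that $\alpha$ is bounded.
\end{proof}

\end{document}
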